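# A short proof of Banach's isometric conjecture over ℝ, ℂ and ℍ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acuaviva and Kania proved Banach's isometric conjecture over $\mathbb C$ and $\mathbb H$, for Lipschitz gauges that need not be convex, by adapting the bundle–degree method of Lu and Yang. We give a short proof of their theorem that uses no principal bundles, homotopy groups or moment tensors. We choose isometries over a disc instead of a sphere, and apply Stokes' theorem to each hemisphere separately. The same argument proves the real conjecture in all dimensions, even and odd, and shows that the Lipschitz hypothesis can be weakened to continuity.

## 1. Introduction

A *gauge* on a real vector space is a function $p$ with $p(x)>0$ for $x\ne0$ and $p(tx)=tp(x)$ for $t\ge0$. Neither convexity nor symmetry is assumed.

**Theorem.** *Let $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$, let $X$ be a right $\mathbb F$-vector space, and let $n$ be an integer with $2\le n<\dim_{\mathbb F}X$. Let $p$ be a gauge on $X$ such that*

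- **(a)** *$p$ is continuous on every $(n+1)$-dimensional $\mathbb F$-subspace;*
- **(b)** *between any two $n$-dimensional $\mathbb F$-subspaces there is a real-linear bijection preserving $p$.*

*Then $p^2$ is a positive-definite real quadratic form. If moreover $p(xa)=p(x)|a|$ for all $x\in X$ and $a\in\mathbb F$, then $p(x)^2=h(x,x)$ for a positive-definite $\mathbb F$-Hermitian form $h$.*

A norm always satisfies (a). By the Mazur–Ulam theorem, it satisfies (b) whenever its $n$-dimensional subspaces are isometric as metric spaces. So the Theorem contains Banach's isometric conjecture [3]: such a norm comes from an inner product.

### Previous results

Auerbach, Mazur and Ulam [2] proved the real conjecture for $n=2$. Dvoretzky [7] and Milman [14] settled the infinite-dimensional real and complex cases. Gromov [9] settled even $n$ over both fields, and odd $n$ when $\dim_{\mathbb R}X\ge n+2$ in the real case or $\dim_{\mathbb C}X\ge 2n$ in the complex case. The case $n\equiv1\pmod 4$ was proved over $\mathbb R$, except for $n=133$, by Bor, Hernández-Lamoneda, Jiménez-Desantiago and Montejano [4], and over $\mathbb C$ by Bracho and Montejano [5]. Ivanov, Mamaev and Nordskova [10] proved the real case $n=3$.

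In 2026, Lu and Yang [13] proved the real case for all odd $n$. Their method was adapted to complex norms by Dai, Deng, Shi, Wu and Yang [6], and to complex and quaternionic gauges by Acuaviva and Kania [1]. The main theorem of [1] is the Theorem above for $\mathbb F\in\{\mathbb C,\mathbb H\}$ and $p(xa)=p(x)|a|$, with (a) replaced by the stronger condition

- **(a′)** *in every $(n+1)$-dimensional $\mathbb F$-subspace, $p$ is Lipschitz on a Euclidean unit sphere.*

The proofs in [1] and [6] are the only proofs of the full complex case that I know. Like [13], they have four stages.

1. Covariance normalisation, moment tensors and the Hilbert basis theorem show that the isometries onto hyperplanes form a Lipschitz principal bundle over a sphere.
2. Reduction of the structure group, classifying spaces and Serre's finiteness theorem show that a pullback of this bundle by a map of nonzero degree is trivial. This needs the sphere to have odd dimension.
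3. Approximation in an associated vector bundle and an equivariant retraction turn a continuous section into a Lipschitz one.
4. The Lipschitz area–degree formula shows that two consecutive powers of $p^2$ are polynomials on a hyperplane.

### What is new

The main observation is that no family of isometries over a closed manifold is needed. Open the sphere at its south pole to obtain a disc. Over the disc, isometries can be carried outward from the centre. On the boundary they need not agree, but they all take values in one hyperplane. Lemma 1 shows that this is enough to evaluate the relevant integrals exactly.

This removes stages 2 and 3, and with them the parity restriction. Stage 1 is replaced by a direct estimate (Lemma 2) and a finite recursion (Lemma 3). Stage 4 becomes one application of Stokes' theorem.

Sections 2–4 prove the Theorem under (a′), which gives the main theorem of [1] at full strength. They also prove the real conjecture without Gromov's theorem. Section 5, which is not needed for those results, weakens (a′) to (a).

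Beyond calculus, we use four textbook facts:

- Stokes' theorem on the product of an interval and a disc [12, Chapter 16].
- A closed subgroup $G\subseteq GL(E)$ is an embedded submanifold whose tangent space at $I$ is $\{Z:\exp(tZ)\in G\text{ for all }t\in\mathbb R\}$ [12, Chapter 20].
- A Lipschitz map between Euclidean spaces is differentiable almost everywhere. The derivatives of its mollifications are uniformly bounded and converge almost everywhere to its derivative [8].
- Real polynomial rings have unique factorisation.

**Borrowed ideas.** The final mechanism is due to Lu and Yang [13]: orthogonality supplies a homotopy, a Jacobian integral is polynomial in the chosen vector, and unique factorisation finishes the argument. It resembles Milnor's proof of the hairy ball theorem [15]. The use of high powers in Lemma 2 comes from the classical proof of the closed subgroup theorem. The recursion in Lemma 3 is modelled on the usual stepwise lifting of a homotopy.

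## 2. An integral identity

Let $N\ge3$, and let $S$ be the unit sphere of $\mathbb R^N$. Put $e=(1,0,\dots,0)$ and $S_\pm=\{x\in S:\pm x_1>0\}$. Define

$$
D=\{z\in\mathbb R^{N-1}:|z|\le\pi\},\qquad
\kappa(z)=\Big(\cos|z|,\ \frac{\sin|z|}{|z|}\,z\Big).
$$

The smooth map $\kappa:D\to S$ sends radii to meridians at unit speed. It sends $0$ to $e$ and all of $\partial D$ to $-e$.

For $w:D\to\mathbb R^N$, write

$$
J(w)=\det(w,\partial_1w,\dots,\partial_{N-1}w).
$$

Let $\omega$ be the standard volume form of $S$. If $w$ is smooth with values in $S$, then $w^*\omega=J(w)\,dz$. The map $\kappa$ is an orientation-preserving diffeomorphism from the interior of $D$ onto $S\setminus\{-e\}$.

**Lemma 1.** *Let $w:D\to\mathbb R^N\setminus\{0\}$ be Lipschitz, with $w(z)\perp\kappa(z)$ for all $z$. Let $f:\mathbb R^N\setminus\{0\}\to\mathbb R$ be continuous, positively homogeneous of degree $-N$, and zero where $x_1=0$. Then*

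$$
\int_D f(w)\,J(w)\,dz=\int_{S_+}f\omega+(-1)^N\int_{S_-}f\omega. \tag{1}
$$

*Proof.* We may assume that $w$ is smooth. Indeed, extend $w$ using the nearest-point projection onto $D$, mollify, and subtract the component along $\kappa$. The resulting smooth maps are orthogonal to $\kappa$ and converge uniformly to $w$. Their derivatives converge boundedly almost everywhere, so the left side of (1) passes to the limit.

For a positive smooth function $\lambda$ we have $J(\lambda w)=\lambda^NJ(w)$. So we may also assume that $|w|=1$.

Both sides of (1) are linear in $f|_S$ and continuous for the uniform norm. Since $f$ vanishes on the equator, it suffices to treat a smooth $f|_S$ supported in one open hemisphere $S_\pm$. With that same sign, define

$$
\Phi:[0,\pi/2]\times D\to S,\qquad
\Phi(t,z)=(\cos t)\,w(z)\pm(\sin t)\,\kappa(z).
$$

This map takes values in $S$ because $w\perp\kappa$. The form $\Phi^*(f\omega)$ is closed, because $f\omega$ has top degree on $S$.

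If $z\in\partial D$, then $\kappa(z)=-e$ and hence $w_1(z)=0$. The first coordinate of $\Phi(t,z)$ is then $\mp\sin t$, so $\Phi(t,z)\notin S_\pm$. Thus $\Phi^*(f\omega)$ vanishes on $[0,\pi/2]\times\partial D$. Stokes' theorem gives

$$
\int_D f(w)J(w)\,dz=\int_D f(\pm\kappa)\,J(\pm\kappa)\,dz=(\pm1)^N\int_S f\omega .
$$

This is (1). ∎

## 3. Choosing isometries over the disc

From now on, "linear" means real-linear. For continuous gauges $r,r'$ on a finite-dimensional Euclidean space $E$, put

$$
d(r,r')=\sup_{y\ne0}\,\bigl|\log r(y)-\log r'(y)\bigr|.
$$

This is a metric, and $d(r\circ T,r'\circ T)=d(r,r')$ for $T\in GL(E)$. The triangle inequality therefore gives

$$
d(r\circ T^m,r)\le m\,d(r\circ T,r)\qquad(m=0,1,2,\dots). \tag{2}
$$

**Lemma 2.** *Let $q$ be a continuous gauge on $E$, and let $\mathcal O=\{q\circ T:T\in GL(E)\}$. There are $\varepsilon>0$ and a bounded Lipschitz map*

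$$
\sigma:\{r\in\mathcal O:d(r,q)<\varepsilon\}\to GL(E)
$$

*such that $r\circ\sigma(r)=q$.*

*Proof.* The group $G=\{g\in GL(E):q\circ g=q\}$ is closed. Let $\mathfrak g$ be its tangent space at $I$, and choose a linear complement $\mathfrak m$ of $\mathfrak g$ in $\operatorname{End}(E)$. Using the operator norm, put

$$
\Sigma_\delta=\{I+Z:Z\in\mathfrak m,\ \|Z\|<\delta\}.
$$

We claim that, for some $\delta\in(0,\tfrac12)$,

$$
d(q\circ T,q\circ T')\ge\delta\,\|T-T'\|\qquad(T,T'\in\Sigma_\delta). \tag{3}
$$

Otherwise there are $T_j,T_j'\in\Sigma_{1/j}$ with $d(q\circ T_j,q\circ T_j')<s_j/j$, where $s_j=\|T_j-T_j'\|$ is positive and tends to $0$. Along a subsequence, $(T_j-T_j')/s_j$ converges to some $Z\in\mathfrak m$ of norm one. Then

$$
U_j:=T_j(T_j')^{-1}=I+s_j\bigl(Z+o(1)\bigr),\qquad d(q\circ U_j,q)<s_j/j .
$$

Fix $t>0$ and put $m_j=\lfloor t/s_j\rfloor$. Then $U_j^{m_j}\to\exp(tZ)$, while (2) gives $d(q\circ U_j^{m_j},q)\le t/j\to0$. So $\exp(tZ)\in G$ for all $t>0$, and hence for all real $t$. This puts $Z$ in $\mathfrak g\cap\mathfrak m=\{0\}$, a contradiction. Fix $\delta$ satisfying (3).

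Next we show that every $r\in\mathcal O$ close enough to $q$ equals $q\circ T$ for some $T\in\Sigma_\delta$. The multiplication map $G\times\Sigma_\delta\to\operatorname{End}(E)$ has bijective derivative at $(I,I)$. So $G\Sigma_\delta$ is a neighbourhood of $I$, and by left translation it is a neighbourhood of $G$. Suppose that $q\circ R_j\to q$. Since $q$ is comparable to the Euclidean norm, the sequence $(R_j)$ is bounded. Each cluster point $R$ satisfies $q\circ R=q$, so it is invertible and lies in $G$. For large $j$ we therefore have $R_j=g_jT_j$ with $g_j\in G$ and $T_j\in\Sigma_\delta$. Then $q\circ R_j=q\circ T_j$, as required.

For such $r=q\circ T$, define $\sigma(r)=T^{-1}$. By (3), the element $T\in\Sigma_\delta$ is unique and is a Lipschitz function of $r$. Inversion is bounded and Lipschitz on $\Sigma_\delta$ because $\delta<\frac12$. ∎

Now let $p$ be a gauge on $V=\mathbb F^{n+1}$ satisfying (a) and (b). Identify $V$ with $\mathbb R^N$, with inner product $\operatorname{Re}(x^*y)$. For $u\in S$, put

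$$
H_u=\{x\in V:u^*x=0\},\qquad \Pi_ux=x-u(u^*x).
$$

Thus $H_u$ is an $\mathbb F$-hyperplane orthogonal to $u$, and $\Pi_u$ is the orthogonal projection onto it. We have $\|\Pi_u-\Pi_v\|\le2|u-v|$.

Put $E=H_e$ and $q=p|_E$. Let $\mathcal I_u$ be the set of linear maps $A:E\to V$ with $A(E)=H_u$ and $p\circ A=q$. By (b), each $\mathcal I_u$ is nonempty. With $c=\min_Sp/\max_Sp$, every $A\in\mathcal I_u$ satisfies

$$
c|y|\le|Ay|\le c^{-1}|y|\qquad(y\in E). \tag{4}
$$

**Lemma 3.** *There is a continuous map $z\mapsto A_z$ on $D$ with $A_z\in\mathcal I_{\kappa(z)}$ for all $z$. If $p|_S$ is Lipschitz, this map can be chosen Lipschitz.*

*Proof.* Let $\mathcal K$ be the set of linear maps $B:E\to V$ that send all unit vectors into the shell $\{c/2\le|x|\le2/c\}$. On this shell $\log p$ is uniformly continuous, and it is Lipschitz if $p|_S$ is. Hence the map $B\mapsto p\circ B$ on $\mathcal K$ has the same properties with respect to $d$.

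Take $\varepsilon$ and $\sigma$ from Lemma 2. Suppose that $A\in\mathcal I_u$ and that $v\in S$ satisfies $|v-u|\le\eta$. Put $B=\Pi_vA$. Then

$$
\|B-A\|=\|(\Pi_v-\Pi_u)A\|\le2\eta/c .
$$

By (4) and uniform continuity, we can fix $\eta>0$, independently of $u,v,A$, so that $B\in\mathcal K$ and

$$
d(p\circ B,q)=d(p\circ B,p\circ A)<\varepsilon .
$$

In particular, $B$ is a bijection onto $H_v$. Choosing any $A'\in\mathcal I_v$, we can write $B=A'T$ with $T\in GL(E)$, so $p\circ B=q\circ T\in\mathcal O$. Therefore $B\,\sigma(p\circ B)$ is defined and belongs to $\mathcal I_v$.

We repeat this step along each meridian. Fix an integer $m\ge\pi/\eta$, and let $A_z^0$ be the inclusion $E\to V$. For $j=1,\dots,m$, put

$$
B_z^j=\Pi_{\kappa(jz/m)}A_z^{j-1},\qquad A_z^j=B_z^j\,\sigma(p\circ B_z^j).
$$

Consecutive points $\kappa(jz/m)$ are at most $\pi/m\le\eta$ apart. By induction, $A_z^j$ is defined and lies in $\mathcal I_{\kappa(jz/m)}$. Each step composes and multiplies bounded continuous maps, all of which are Lipschitz if $p|_S$ is. Take $A_z=A_z^m$. ∎

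## 4. Proof of the Theorem under (a′)

**Step 1: $p^2$ is quadratic on every $n$-dimensional subspace.** Such a subspace is a hyperplane in an $(n+1)$-dimensional one. So we may take it to be $E\subset V$ as in Section 3, with $p|_S$ Lipschitz.

Let $A_z$ be the Lipschitz family of Lemma 3. Fix $y\in E\setminus\{0\}$ and $k\in\{N,N+2\}$, and apply Lemma 1 to

$$
w(z)=A_zy,\qquad f(x)=\frac{x_1^k}{p(x)^{N+k}} .
$$

Here $w(z)\in H_{\kappa(z)}$ is orthogonal to $\kappa(z)$, and $p(w(z))=q(y)$ for all $z$. Also $(-1)^Nx_1^k=|x_1|^k$ on $S_-$. So (1) becomes

$$
\int_D (A_zy)_1^k\,\det\bigl(A_zy,(\partial_1A_z)y,\dots,(\partial_{N-1}A_z)y\bigr)\,dz
=q(y)^{N+k}\int_S\frac{|x_1|^k}{p(x)^{N+k}}\,\omega .
$$

This also holds for $y=0$. The integrand on the left is a polynomial in $y$ whose coefficients are bounded measurable functions of $z$. The integral on the right is a positive constant. Hence

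$$
P=q^{2N}\quad\text{and}\quad Q=q^{2N+2}
$$

are polynomials on $E$.

Write $Q/P=R_1/R_2$ with coprime polynomials $R_1,R_2$. Since $(Q/P)^N=P$, we have $R_1^N=PR_2^N$. By unique factorisation, $R_2$ is constant. Thus $q^2$ is a polynomial. It is positively homogeneous of degree two, so it is a quadratic form.

**Step 2: $p^2$ is quadratic on $X$.** This is the Jordan–von Neumann argument [11]. Put

$$
\beta(x,y)=\tfrac14\bigl(p(x+y)^2-p(x-y)^2\bigr).
$$

Since $n\ge2$, any two vectors lie in an $n$-dimensional subspace. By Step 1, $\beta$ is symmetric and real-homogeneous in each variable, $\beta(x,x)=p(x)^2$, and $p$ satisfies the parallelogram law. That law gives

$$
\beta(x+x',y)+\beta(x-x',y)=2\beta(x,y)=\beta(2x,y).
$$

So $\beta$ is additive in each variable, and it is a real inner product.

**Step 3: the Hermitian form.** Suppose that $p(xa)=p(x)|a|$. Then $\beta(xa,ya)=\beta(x,y)$ whenever $|a|=1$. Define $h(x,y)\in\mathbb F$ by

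$$
\operatorname{Re}\bigl(h(x,y)\,a\bigr)=\beta(x,ya)\qquad\text{for all }a\in\mathbb F.
$$

This determines a real-bilinear map $h$, because the pairing $\operatorname{Re}(ba)$ on $\mathbb F$ is nondegenerate. Replacing $a$ by $ba$ shows that $h(x,yb)=h(x,y)b$. For $|a|=1$,

$$
\operatorname{Re}\bigl(h(y,x)a\bigr)=\beta(y,xa)=\beta(x,y\bar a)
=\operatorname{Re}\bigl(h(x,y)\bar a\bigr)=\operatorname{Re}\bigl(\overline{h(x,y)}\,a\bigr).
$$

Hence $h(y,x)=\overline{h(x,y)}$. So $h$ is Hermitian, and $h(x,x)=\beta(x,x)=p(x)^2$. ∎

This completes the proof of the main theorem of [1], and of Banach's conjecture over $\mathbb R$, $\mathbb C$ and $\mathbb H$.

## 5. Continuity suffices

It remains to show that (a) and (b) imply (a′). We work in $V$ as in Section 3, with the continuous family $A_z$ of Lemma 3. Fix $y\in E\setminus\{0\}$.

We claim that $w(z)=A_zy$ meets every ray from the origin. If not, the compact image of $w/|w|$ misses a small closed cap $C$ contained in $S_+$ or $S_-$. Choose a smooth $\tilde w\perp\kappa$ so close to $w$ that $\tilde w$ has no zeros and $\tilde w/|\tilde w|$ also misses $C$. Apply Lemma 1 to $\tilde w$, with $f|_S$ nonnegative, nonzero and supported in $C$. The left side of (1) is zero and the right side is not. This proves the claim.

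Let $M=\max_Sp$. By the claim, we can choose $z$ with $p(A_zy)=M|A_zy|$. For every $y'\in E$, (4) then gives

$$
q(y')-q(y)=p(A_zy')-p(A_zy)\le M|A_zy'|-M|A_zy|\le Mc^{-1}|y'-y| .
$$

Since $y\neq0$ was arbitrary and $q$ is continuous, $q$ is $Mc^{-1}$-Lipschitz.

Any two points of $V$ lie in a common $H_u$, and there $p=q\circ A^{-1}$ for any $A\in\mathcal I_u$. By (4), $p$ is $Mc^{-2}$-Lipschitz on $V$. So (a′) holds, and the Theorem follows from Section 4. ∎
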